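\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Sharp orbital stability of Dirac solitons \\ up to the algebraic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the algebraic soliton of the massive Thirring model is orbitally stable in $L^2$ and in $H^1$.
More generally, a perturbation of size $\delta$ of the soliton with frequency $\omega \in [-1,1)$ remains of size
$O(\delta (\delta + 1 + \omega)^{-3/4})$ for all times. This bound is optimal at and near the algebraic soliton
$\omega = -1$, where it becomes $O(\delta^{1/4})$. We also prove the conjecture of Pelinovsky and Shimabukuro
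that the soliton is a non-degenerate constrained minimizer of the higher-order energy for every $\omega \in (-1,1)$.
\end{abstract}

\section{Introduction}

The Hamiltonian of a nonlinear Dirac equation has infinitely many directions of each sign,
so the energy method of \cite{GSS} does not apply to its solitary waves.
Integrability supplies other tools for the massive Thirring model (MTM) \cite{KM},
\begin{equation}
\label{MTM}
\left\{ \begin{array}{l}
i (u_t + u_x) + v = |v|^2 u, \\
i (v_t - v_x) + u = |u|^2 v,
\end{array} \right.
\end{equation}
where $\psi = (u,v) : \R \times \R \to \C^2$. Our $\psi$ is $\sqrt{2}$ times the unknown of \cite{PS}.
Candy \cite{Candy} showed that (\ref{MTM}) is globally well-posed in $H^s(\R)$, $s \geq 0$,
and that the charge $Q(\psi) = \| \psi \|_{L^2}^2$ is conserved.

The stationary solitons are $\psi = e^{i \omega t} S_{\omega}(x)$, where $S_{\omega} = (U_{\omega},\bar{U}_{\omega})$ and
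\begin{equation}
\label{soliton}
U_{\omega}(x) = \frac{\sin \gamma}{\cosh(x \sin \gamma + i \gamma/2)}, \qquad
\omega = \cos \gamma, \quad \gamma \in (0,\pi).
\end{equation}
Their charge is $4 \gamma$. They tend to zero at the edge $\omega = 1$ of the spectral gap.
At the other edge they tend to the {\em algebraic soliton}
\begin{equation}
\label{algebraic}
U_{-1}(x) = \frac{2}{1 + 2 i x},
\end{equation}
which has the maximal charge $4 \pi$ \cite{HHP}. Stability is measured by the distance between orbits,
$$
d_s(\psi,\tilde{\psi}) := \inf_{\alpha, x_0 \in \R} \| \psi - e^{i \alpha} \tilde{\psi}(\cdot - x_0) \|_{H^s}.
$$

Pelinovsky and Shimabukuro \cite{PS} proved $H^1$ orbital stability for $|\omega| < \omega_0$,
with an unspecified $\omega_0 \in (0,1]$. They showed that for such $\omega$ the soliton is a non-degenerate
local minimizer, at fixed charge and momentum, of the conserved quantity
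\begin{align}
\nonumber
R = \int_{\R} \Big[ & |\psi_x|^2 + \tfrac{1}{2} \im(u_x \bar{u}) (|u|^2 + 2 |v|^2)
- \tfrac{1}{2} \im(v_x \bar{v}) (2|u|^2 + |v|^2) \\
\label{R}
& - \re(u \bar{v}) |\psi|^2 + \tfrac{1}{2} |u|^2 |v|^2 |\psi|^2 \Big] dx,
\end{align}
and they conjectured that $\omega_0 = 1$. Contreras, Pelinovsky, and Shimabukuro \cite{CPS} then obtained
$L^2$ orbital stability, with a Lipschitz bound, for each fixed $\omega \in (-1,1)$. They used a B\"{a}cklund
transformation in the manner of Mizumachi and Pelinovsky \cite{MP}. Soliton resolution and asymptotic stability of
exponentially decaying multi-solitons were obtained for data in weighted spaces by He, Liu, and Qu \cite{HLQ}.

These results do not cover the algebraic soliton. At $\omega = -1$ the Hessian used in \cite{PS} has no spectral gap,
and the eigenvalue of the Lax operator used in \cite{CPS} is embedded in the continuous spectrum.
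Stability of algebraic solitons was suggested by the spectral analysis of Klaus, Pelinovsky, and Rothos \cite{KPR},
and it is described as an unproven conjecture in \cite{ZHFP}. Our main result proves it, with an estimate that is
uniform as $\omega \to -1$.

\begin{theorem}
\label{theorem-main}
For every $\omega_* \in (0,1)$ there are $\delta_0, C > 0$ with the following property.
Let $\omega \in [-1,\omega_*]$, $s \in \{0,1\}$, and $0 < \delta \leq \delta_0$.
If $\| \psi(0) - S_{\omega} \|_{H^s} \leq \delta$, then the solution of (\ref{MTM}) satisfies
\begin{equation}
\label{main-bound}
\sup_{t \in \R} d_s(\psi(t),S_{\omega}) \leq \frac{C \delta}{(\delta + 1 + \omega)^{3/4}} \leq C \delta^{1/4}.
\end{equation}
In particular, $S_{\omega}$ is orbitally stable in $L^2(\R,\C^2)$ and in $H^1(\R,\C^2)$ for every $\omega \in [-1,1)$.
\end{theorem}

The first bound in (\ref{main-bound}) cannot be improved, even for smooth perturbations with compact support.

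\begin{theorem}
\label{theorem-sharp}
There are $h_* \in C_c^{\infty}(\R,\C^2)$ and $c > 0$ such that, if $\omega \geq -1$, $\delta > 0$,
and $\delta + 1 + \omega \leq c$, then the solution with $\psi(0) = S_{\omega} + \delta h_*$ satisfies
$$
\limsup_{t \to +\infty} d_0(\psi(t),S_{\omega}) \geq \frac{c \, \delta}{(\delta + 1 + \omega)^{3/4}}.
$$
\end{theorem}

Thus the optimal H\"{o}lder exponent for the algebraic soliton is $1/4$ in both spaces, and the Lipschitz constant
for the exponential solitons blows up exactly like $(1+\omega)^{-3/4}$. Our last result shows that
$\omega_0 = 1$ also in the variational part of the theorem of \cite{PS}.

\begin{theorem}
\label{theorem-minimum}
Let $\omega \in (-1,1)$ and $\Lambda_{\omega} := R + (1-\omega^2) Q$. There is $c_{\omega} > 0$ such that
$\langle \Lambda_{\omega}''(S_{\omega}) h, h \rangle \geq c_{\omega} \| h \|_{H^1}^2$ for all $h \in H^1(\R,\C^2)$
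that are orthogonal to $S_{\omega}$ and $\partial_x S_{\omega}$ in the complex space $L^2(\R,\C^2)$.
That is, $S_{\omega}$ is a non-degenerate local minimizer of $R$ at fixed charge and momentum in the sense of \cite{PS}.
\end{theorem}

The proof of Theorem \ref{theorem-main} has two parts. First, an eigenvalue of the Lax operator with angle $\gamma$
forces $Q \geq 4 \gamma$, and the conserved deficit $Q - 4\gamma$ controls the squared distance to a soliton,
uniformly as $\gamma \to \pi$. Second, a perturbed soliton has an eigenvalue with a small deficit.
Near $\omega = -1$ this eigenvalue is located only to within $O(\delta^{1/2})$, which accounts for the exponent $1/4$.

The closest work is that of Shen, Wu, and Yang \cite{SWY} on the derivative nonlinear Schr\"{o}dinger (DNLS) equation.
After the result of Kwon and Wu \cite{KW} on stability modulo scaling, they proved $H^1$ orbital stability of the
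algebraic DNLS soliton. We share their general scheme: remove an eigenvalue near the continuous spectrum,
use the loss of mass to see that the remainder is small, reconstruct the soliton, and identify its parameters at $t = 0$.
Their reconstruction is a compactness argument for remainders that are small in $H^1$. Here it is a quantitative
estimate that needs only the $L^2$ norm. The decomposition in Section 2 is the B\"{a}cklund transformation of \cite{CPS},
up to unimodular factors and sign conventions, and identity (\ref{deficit}) is the analogue of the mass shift formula
for the DNLS equation (see \cite{BP,HKV}). For a fixed $\omega > -1$, the case $s = 0$ of Theorem \ref{theorem-main}
is due to \cite{CPS}, and the case $s = 1$ follows from it by the short Lemma \ref{lemma-Garding} below.
The new content of Theorem \ref{theorem-main} is the endpoint and the sharp dependence on $\omega$.

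We do not treat asymptotic stability of the algebraic soliton, or stability of the higher rational solutions of \cite{HHP,ZHFP}.

Section 2 contains the estimate in terms of the charge deficit. Theorems \ref{theorem-main}, \ref{theorem-sharp},
and \ref{theorem-minimum} are proved in Sections 3, 4, and 5. Appendix A contains two computations with the Lax system,
and Appendix B states the known results that we use.

\section{Lower bound on the charge}

We write $U_{\omega} = F e^{-i \Theta}$ with $F > 0$ even and $\Theta$ odd. For $\gamma \in (0,\pi)$,
$$
F^2 = \frac{2 \sin^2 \gamma}{\cos \gamma + \cosh(2 x \sin \gamma)}, \qquad
\tan \Theta = \tan(\gamma/2) \tanh(x \sin \gamma),
$$
whereas $F = 2 \cos \Theta$ and $\tan \Theta = 2x$ for $\gamma = \pi$. In all cases $\Theta(\pm \infty) = \pm \gamma/2$ and
\begin{equation}
\label{F-Theta}
F' = -F \sin 2 \Theta, \qquad \Theta' = \tfrac{1}{2} F^2, \qquad F^2 = 2 (\cos 2 \Theta - \cos \gamma).
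\end{equation}
The inequalities $\cosh y \geq 1 + y^2/2$ and $|\tanh y| \leq |y|$, and the last identity in (\ref{F-Theta}), give
\begin{equation}
\label{F-bounds}
F \leq \frac{2}{\sqrt{1 + 4 x^2}} \leq 2 \cos \Theta \leq F + \sqrt{2 (1 + \cos \gamma)}.
\end{equation}
Since $|U_{\omega}'| \leq 3 F$, the profiles $S_{\omega}$ are bounded in $H^1 \cap W^{1,\infty}$ uniformly in $\omega$,
and $S_{\omega} \to S_{-1}$ in $H^1$ as $\omega \to -1$ by dominated convergence.

The MTM system is the compatibility condition of the Lax system
\begin{equation}
\label{Lax}
(\partial_t + \partial_x) \phi = A \phi, \qquad (\partial_t - \partial_x) \phi = B \phi,
\end{equation}
where $\sigma_3 = {\rm diag}(1,-1)$ and
$$
A = \frac{i}{2} (|v|^2 + \lambda^2) \sigma_3 + \lambda \begin{bmatrix} 0 & \bar{v} \\ v & 0 \end{bmatrix}, \qquad
B = \frac{i}{2} (|u|^2 + \lambda^{-2}) \sigma_3 + \lambda^{-1} \begin{bmatrix} 0 & \bar{u} \\ u & 0 \end{bmatrix}.
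$$
We put $\lambda = e^{\zeta/2}$, $k = \frac{1}{2} \sinh \zeta$, and $\Omega = \frac{1}{2} \cosh \zeta$.
The spatial part of (\ref{Lax}) is
\begin{equation}
\label{spectral}
\phi_x = L(\psi,\zeta) \phi, \qquad L := \tfrac{1}{2} (A - B).
\end{equation}
The matrix $L$ is traceless, $L(0,\zeta) = i k \sigma_3$, and $\im k > 0$ in the strip $0 < \im \zeta < \pi$.
A point $\zeta$ of this strip is called an {\em eigenvalue} of $\psi \in L^1 \cap H^1$ if (\ref{spectral}) has
a nonzero bounded solution $\phi$. Let $\phi^{\pm}$ be the Jost solutions (Theorem B in Appendix B).
Wronskians are constant and $\phi^{\pm}$ decays at $\pm \infty$, so such a $\phi$ is a multiple of both $\phi^+$ and $\phi^-$.
The eigenvalues are therefore the zeros of
$$
a(\zeta) := \det(\phi^+,\phi^-).
$$

For $\zeta = \beta + i (\pi - \gamma)$ we set $\rho = e^{\beta/2}$ and define the profile of a moving soliton by
$$
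\Sigma_{\zeta}(x) := e^{i x \cos \gamma \sinh \beta} F(y) \left( \rho^{-1} e^{-i \Theta(y)}, \rho e^{i \Theta(y)} \right),
\qquad y = x \cosh \beta.
$$
The aim of this section is the following estimate.

\begin{theorem}
\label{theorem-deficit}
If $\zeta = \beta + i (\pi - \gamma)$ is an eigenvalue of $\psi \in L^1 \cap H^1$, then $Q(\psi) \geq 4 \gamma$.
If in addition $|\beta| \leq 1$ and $\gamma \geq \gamma_* > 0$, then
\begin{equation}
\label{rigidity}
d_0(\psi,\Sigma_{\zeta})^2 \leq C \left( Q(\psi) - 4 \gamma \right),
\end{equation}
where $C$ depends only on $\gamma_*$.
\end{theorem}

Let $\phi$ be the eigenfunction. It vanishes nowhere, so we can define
\begin{equation}
\label{Z}
Z := e^{i \gamma/2} |\phi_1|^2 + e^{-i \gamma/2} |\phi_2|^2, \qquad
\theta := \arg Z \in \left[ -\frac{\gamma}{2}, \frac{\gamma}{2} \right], \qquad
f := \frac{2 i \sin \gamma \, \bar{\phi}_1 \phi_2}{|Z|}.
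\end{equation}
The remainder $r = (p,q)$ is defined by
\begin{equation}
\label{decomposition}
u = \rho^{-1} f e^{-i \theta} + p, \qquad v = \rho f e^{i \theta} + q.
\end{equation}
The next proposition is verified in Appendix A.

\begin{proposition}
\label{prop-ODE}
We have $|f|^2 = 2 (\cos 2 \theta - \cos \gamma)$ and
\begin{align}
\label{theta-eq}
4 \theta_x & = |\psi|^2 - |r|^2, \\
\nonumber
f_x & = -f \cosh \beta \sin 2 \theta + i f \left[ \cos \gamma \sinh \beta + \tfrac{1}{2} \re (\bar{u} p - \bar{v} q) \right] \\
\label{f-eq}
& \quad - \left( \rho^{-1} e^{i \theta} p + \rho e^{-i \theta} q \right) \sin 2 \theta.
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem-deficit}]
The asymptotics of $\phi^{\pm}$ give $\theta(\pm \infty) = \pm \gamma/2$. Integration of (\ref{theta-eq})
shows that $r \in L^2$ and
\begin{equation}
\label{deficit}
Q(\psi) - 4 \gamma = \| r \|_{L^2}^2.
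\end{equation}
This proves the first assertion. For the second we may assume that $\| r \|_{L^2}$ is small,
because $d_0(\psi,\Sigma_{\zeta}) \leq \| r \|_{L^2} + 4 \sqrt{\pi}$.

Translate $\psi$ so that $\theta(0) = 0$, and write
$$
f = g \, e^{i (\alpha + x \cos \gamma \sinh \beta + \chi)}, \qquad \alpha := \arg f(0), \qquad
\chi(x) := \frac{1}{2} \int_0^x \re(\bar{u} p - \bar{v} q) \, dx'.
$$
Then $\| \chi \|_{L^{\infty}} \leq C \| r \|_{L^2}$. We regard all functions as functions of $y = x \cosh \beta$.
By (\ref{decomposition}), it suffices to prove
\begin{equation}
\label{goal}
\int_{\R} \left( |g - F|^2 + |\theta - \Theta|^2 \right) dy \leq C \| r \|_{L^2}^2.
\end{equation}
Proposition \ref{prop-ODE} and (\ref{decomposition}) give $|g|^2 = 2 (\cos 2 \theta - \cos \gamma) \leq 4 \cos^2 \theta$ and
\begin{equation}
\label{g-system}
g_y = -g \sin 2 \theta + O(|r| \cos \theta), \qquad \theta_y = \tfrac{1}{2} |g|^2 + O(|g| |r|),
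\end{equation}
with $(g,\theta) = (F,\Theta)$ at $y = 0$. These relations and (\ref{F-Theta}) are invariant under
$(y,\theta,\Theta) \mapsto (-y,-\theta,-\Theta)$, so we consider only $y \geq 0$.

On $[0,1]$, Gronwall's inequality yields
\begin{equation}
\label{core}
|g - F| + |\theta - \Theta| \leq C \| r \|_{L^2}.
\end{equation}
We have $\frac{1}{2} (1 - \cos \gamma_*) \leq \tan \Theta(1) \leq 2$, and (\ref{g-system}) implies $\theta_y \geq -C |r|^2$.
Since $\| r \|_{L^2}$ is small, there is $c_* > 0$, depending only on $\gamma_*$, such that
\begin{equation}
\label{angles}
c_* \leq \theta(y), \, \Theta(y) < \pi/2, \qquad y \geq 1.
\end{equation}

On $[1,\infty)$ we use the Lyapunov function $N/m$, where
$$
N := |g - F|^2 + 4 \sin^2 d, \qquad m := \cos \theta + \cos \Theta, \qquad d := \theta - \Theta.
$$
Note that $|g - F| \leq 2m$ and $|\sin d| \leq m$, so $N \leq 8 m^2$. With $\sigma := \theta + \Theta$, we have
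$$
\sin 2 \theta + \sin 2 \Theta = 2 \sin \sigma \cos d, \qquad
\sin 2 \theta - \sin 2 \Theta = 2 \cos \sigma \sin d,
$$
and $|g|^2 - F^2 = -4 \sin \sigma \sin d$. Hence, up to errors $O(m |r| \sqrt{N})$,
\begin{align*}
(|g - F|^2)_y & = -(\sin 2 \theta + \sin 2 \Theta) |g - F|^2 + 8 \sin \sigma \cos \sigma \sin^2 d, \\
(4 \sin^2 d)_y & = -16 \sin \sigma \cos d \, \sin^2 d.
\end{align*}
We add these and use $\cos \sigma - \cos d = -2 \sin \theta \sin \Theta$ to get
$$
N_y = -(\sin 2 \theta + \sin 2 \Theta) N - 16 \sin \sigma \sin \theta \sin \Theta \sin^2 d + O(m |r| \sqrt{N}).
$$
Since $|g| \leq 2 \cos \theta$ and $F \leq 2 \cos \Theta$, we also have
$$
-m_y \leq \sin 2 \theta \cos \theta + \sin 2 \Theta \cos \Theta + C m |r|.
$$
It follows that
$$
\left( \frac{N}{m} \right)_y \leq -2 (\sin \theta + \sin \Theta) \frac{N \cos \theta \cos \Theta}{m^2}
- 16 \frac{\sin \sigma}{m} \sin \theta \sin \Theta \sin^2 d + C |r| \sqrt{N}.
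$$
By (\ref{angles}), each of $\sin \theta$, $\sin \Theta$, and $m^{-1} \sin \sigma$ is at least $\sin c_*$.
The two negative terms together control $N$, because
$$
N = \frac{4 N \cos \theta \cos \Theta}{m^2} + \frac{N (\cos \theta - \cos \Theta)^2}{m^2}
\leq \frac{4 N \cos \theta \cos \Theta}{m^2} + C \sin^2 d.
$$
Young's inequality now gives $(N/m)_y \leq -c N + C |r|^2$. Integrating, and using (\ref{core}) and $m(1) \geq 5^{-1/2}$,
we obtain $\int_1^{\infty} N \, dy \leq C \| r \|_{L^2}^2$. Since $|d| < \pi/2$, this proves (\ref{goal}).
\end{proof}

\section{$L^2$ and $H^1$ orbital stability of solitons}

In this section the constants depend only on $\omega_*$. For $\omega \in (-1,\omega_*]$ we define
$\varepsilon_0 := \pi - \arccos \omega$. Then $1 + \omega = 2 \sin^2(\varepsilon_0/2)$ is comparable to $\varepsilon_0^2$,
and $\sin \varepsilon_0$ is comparable to $\varepsilon_0$. Theorem \ref{theorem-main} will follow from
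Theorem \ref{theorem-deficit} and the next statement.

\begin{theorem}
\label{theorem-eigenvalue}
There are $\delta_1, C > 0$ such that, for $\omega \in (-1,\omega_*]$ and $h \in C_c^{\infty}(\R,\C^2)$
with $0 < \delta := \| h \|_{L^2} \leq \delta_1$, the potential $S_{\omega} + h$ has an eigenvalue
$\zeta = \beta + i (\pi - \gamma)$ with $|\beta| \leq 1$, $\gamma \geq \frac{1}{2} \arccos \omega_*$, and
\begin{equation}
\label{deficit-bound}
Q(S_{\omega} + h) - 4 \gamma \leq \frac{C \delta^2}{(\delta + 1 + \omega)^{3/2}}.
\end{equation}
\end{theorem}

We start from an explicit solution of the Lax system at the soliton, which is also verified in Appendix A.

\begin{proposition}
\label{prop-D}
For $\omega \in [-1,1)$ and $\psi = e^{i \omega t} S_{\omega}$, the system (\ref{Lax}) has the matrix solution
$\Phi_0 = D e^{i (k x + \Omega t) \sigma_3}$, where
$$
D = \begin{bmatrix} 2 \cosh(\zeta/2 - i \Theta) & i F e^{-i \omega t} \\
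-i F e^{i \omega t} & 2 \cosh(\zeta/2 + i \Theta) \end{bmatrix}, \qquad
\det D = \Delta(\zeta) := 2 (\cosh \zeta + \omega).
$$
\end{proposition}

For $\omega > -1$ the columns of $\Phi_0$ are multiples of the Jost solutions, and
$$
a(\zeta) = \frac{\Delta(\zeta)}{4 \cosh^2 \frac{1}{2} (\zeta - i \arccos \omega)}.
$$
The only zero of this function in $0 \leq \im \zeta \leq \pi$ is the simple zero $i \varepsilon_0$.

For $\tau \in \C$, let $L^{\tau}$ be the matrix obtained from $L$ by replacing $\psi$ with $S_{\omega} + \tau h$ and
$\bar{\psi}$ with $\bar{S}_{\omega} + \tau \bar{h}$. It is a polynomial in $\tau$, and it equals
$L(S_{\omega} + \tau h,\zeta)$ for real $\tau$. Let $a(\zeta,\tau)$ be the Wronskian of its Jost solutions.
By Theorem B, $a$ is continuous for $0 \leq \im \zeta \leq \pi$ and analytic in both variables for $0 < \im \zeta < \pi$.

\begin{lemma}
\label{lemma-exclusion}
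Let $\zeta = \beta + i \varepsilon$ with $|\beta| \leq 1$ and $0 < \varepsilon < \pi$, and put $\mu := |\zeta| + \varepsilon_0$.
If $|\tau| \delta \leq 1$ and $a(\zeta,\tau) = 0$, then
\begin{equation}
\label{exclusion}
|\zeta - i \varepsilon_0| \, \mu \leq C |\tau| \delta \left( 1 + \frac{\mu^2}{\sqrt{\sin \varepsilon}} \right).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\zeta \neq i \varepsilon_0$. Since $\varepsilon_0$ stays away from $\pi$ and
$|\zeta + i \varepsilon_0| \geq \mu/2$,
$$
|\Delta(\zeta)| = 4 \left| \sinh \frac{\zeta - i \varepsilon_0}{2} \sinh \frac{\zeta + i \varepsilon_0}{2} \right|
\geq c |\zeta - i \varepsilon_0| \mu.
$$
Take $D$ at $t = 0$. By (\ref{F-bounds}), $|D| \leq C (F + \mu)$ and $|D^{-1}| \leq C (F + \mu)/|\Delta|$.
The matrix $V := L^{\tau} - L^0$ satisfies $|V| \leq C (|\tau h| + |\tau h|^2)$.
If $\phi$ is a nonzero bounded solution of $\phi_x = L^{\tau} \phi$, then $w := D^{-1} \phi$ is bounded and
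$w_x = i k \sigma_3 w + D^{-1} V D w$. We integrate the first component from $-\infty$ and the second from $+\infty$.
Since $\im k \geq \frac{1}{2} \sin \varepsilon$, we find
$$
\| w \|_{L^{\infty}} \leq \frac{C \| w \|_{L^{\infty}}}{|\Delta|} \sup_x \int_{\R} e^{-\frac{1}{2} |x - y| \sin \varepsilon}
(F^2 + \mu^2) (|\tau h| + |\tau h|^2) \, dy.
$$
By the Cauchy--Schwarz inequality, the integral is bounded by the right-hand side of (\ref{exclusion}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-eigenvalue}]
On the circle $|\zeta - i \varepsilon_0| = \frac{1}{2} \sin \varepsilon_0$, both $\mu$ and $\sin \varepsilon$
are comparable to $\varepsilon_0$. By Lemma \ref{lemma-exclusion}, there is a small $c_1 > 0$ such that
$a(\cdot,\tau)$ has no zero on this circle if $|\tau| \delta \leq 2 c_1 \varepsilon_0^2$.

\medskip
{\em Case 1: $\delta \leq c_1 \varepsilon_0^2$.} Let $T := 2 c_1 \varepsilon_0^2/\delta \geq 2$.
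By the argument principle, for $|\tau| < T$ there is exactly one zero $\zeta(\tau)$ inside the circle, and it is
analytic in $\tau$. It satisfies the stated bounds on $\beta$ and $\gamma$. Cauchy's estimate gives
$$
|\zeta''(\tau)| \leq C \varepsilon_0 T^{-2} \leq C \delta^2 \varepsilon_0^{-3}, \qquad |\tau| \leq 1.
$$
For real $\tau \in [-1,1]$, put $G(\tau) := Q(S_{\omega} + \tau h) - 4 (\pi - \im \zeta(\tau))$.
Then $G(0) = 0$, and $G \geq 0$ by Theorem \ref{theorem-deficit}. Hence $G'(0) = 0$, and Taylor's formula yields
$G(1) \leq \delta^2 + C \delta^2 \varepsilon_0^{-3}$. This implies (\ref{deficit-bound}).

\medskip
{\em Case 2: $\delta > c_1 \varepsilon_0^2$.} Consider the rectangle $|\beta| \leq 1$,
$0 \leq \varepsilon \leq K \sqrt{\delta}$ in the plane of $\zeta = \beta + i \varepsilon$.
We first choose a large constant $K \geq 2/\sqrt{c_1}$, so that $K \sqrt{\delta} \geq 2 \varepsilon_0$, and then a small $\delta_1$.
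We claim that $a(\cdot,\tau)$ has no zero on the boundary of the rectangle for $\tau \in [0,1]$.

On the bottom side $\lambda$ is real, so $|\phi_1|^2 - |\phi_2|^2$ is constant along solutions of (\ref{spectral}).
This constant is $1$ for $\phi^+$ and $-1$ for $\phi^-$. Hence $\phi^+$ and $\phi^-$ are linearly independent.

On the top side $|\zeta - i \varepsilon_0| \geq \mu/3$ and $\mu^2 \geq K^2 \delta$. At a zero, (\ref{exclusion}) would give
$\mu^2 \leq C \delta + C \delta^{3/4} \mu^2$ with $C$ independent of $K$. This is false for large $K$ and small $\delta_1$.

At a zero with $\beta = \pm 1$ and $0 < \varepsilon \leq K \sqrt{\delta}$, we would have
\begin{equation}
\label{rough}
Q(S_{\omega} + \tau h) - 4 \gamma = 4 (\varepsilon - \varepsilon_0) + O(\delta) \leq C \sqrt{\delta},
\qquad \gamma = \pi - \varepsilon.
\end{equation}
Theorem \ref{theorem-deficit} would then give $d_0(S_{\omega} + \tau h,\Sigma_{\zeta}) \leq C \delta^{1/4}$.
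However, the quantity $\| v \|_{L^2}^2 - \| u \|_{L^2}^2$ equals $\pm 4 \gamma \tanh 1$ on the orbit of $\Sigma_{\zeta}$
and is $O(\delta)$ at $S_{\omega} + \tau h$. This is a contradiction for small $\delta_1$, and the claim is proved.

The winding number of $a(\cdot,\tau)$ along the boundary is thus independent of $\tau \in [0,1]$, and it equals one at $\tau = 0$.
Hence $a(\cdot,1)$ has a zero inside the rectangle. This zero satisfies (\ref{rough}), which implies
(\ref{deficit-bound}) because $1 + \omega \leq C \delta$ in the present case.
\end{proof}

To pass from $L^2$ to $H^1$ we use the functional $\Lambda_{\omega}$ of \cite{PS}. No information on the
sign of its Hessian is needed.

\begin{lemma}
\label{lemma-Garding}
There are $c, C > 0$ such that, for $\omega \in [-1,1)$ and $h \in H^1$ with $\| h \|_{L^2} \leq c$,
$$
\left| \Lambda_{\omega}(S_{\omega} + h) - \Lambda_{\omega}(S_{\omega}) - \| h_x \|_{L^2}^2 \right|
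\leq \tfrac{1}{2} \| h_x \|_{L^2}^2 + C \| h \|_{L^2}^2.
$$
\end{lemma}

\begin{proof}
We have $\Lambda_{\omega}'(S_{\omega}) = 0$ by Theorem C if $\omega > -1$, and by passing to the limit if $\omega = -1$.
Since $S_{\omega}$ is uniformly bounded in $W^{1,\infty}$, expansion of (\ref{R}) bounds the left-hand side by
$$
C \int_{\R} \left[ (|h| + |h|^3) |h_x| + |h|^2 + |h|^6 \right] dx.
$$
The lemma follows from Young's inequality and the Gagliardo--Nirenberg inequality
$\| h \|_{L^6}^3 \leq C \| h \|_{L^2}^2 \| h_x \|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Put $\eta := \delta (\delta + 1 + \omega)^{-3/4}$. This is an increasing function of $\delta$, and $\delta \leq C \eta$.

Let $s = 0$. Suppose first that $\omega > -1$ and $\psi(0) = S_{\omega} + h$ with $0 \neq h \in C_c^{\infty}$.
By Theorem A and the remark after it, $\psi$ is a $C^1$ solution, it is bounded on bounded time intervals, and
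$\psi(t) - e^{i \omega t} S_{\omega}$ has compact support. In particular $\psi(t) \in L^1 \cap H^1$.
Let $\zeta$ be the eigenvalue of $\psi(0)$ from Theorem \ref{theorem-eigenvalue}. By compatibility, its eigenfunction extends
to a solution $\phi$ of (\ref{Lax}) on $\R^2$. Since $\phi_t = \frac{1}{2} (A + B) \phi$, the function $\phi(\cdot,t)$
is bounded and nonzero for every $t$. Hence $\zeta$ is an eigenvalue of $\psi(t)$.
Conservation of $Q$, together with (\ref{rigidity}) and (\ref{deficit-bound}), gives
$d_0(\psi(t),\Sigma_{\zeta}) \leq C \eta$ for all $t$. Consequently,
$$
d_0(\psi(t),S_{\omega}) \leq d_0(\psi(t),\Sigma_{\zeta}) + d_0(\Sigma_{\zeta},\psi(0)) + \delta \leq C \eta.
$$

For general $\omega \in [-1,\omega_*]$ and $\psi(0) \in L^2$, choose $\omega_n \in (-1,\omega_*]$ and
nonzero $h_n \in C_c^{\infty}$ with $\omega_n \to \omega$, $\| h_n \|_{L^2} \leq \delta$, and
$h_n \to \psi(0) - S_{\omega}$ in $L^2$. Then $S_{\omega_n} + h_n \to \psi(0)$ in $L^2$.
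By Theorem A, the corresponding solutions converge to $\psi(t)$ in $L^2$ for each $t$.
The constant $C$ does not depend on $n$, so (\ref{main-bound}) holds in the limit.

Let $s = 1$. By the case $s = 0$, for each $t$ there are $\alpha$ and $x_0$ such that
$\tilde{h} := e^{-i \alpha} \psi(\cdot + x_0,t) - S_{\omega}$ satisfies $\| \tilde{h} \|_{L^2} \leq C \eta$.
The functional $\Lambda_{\omega}$ is conserved and is invariant under translations and phase rotations.
Two applications of Lemma \ref{lemma-Garding} give
\begin{equation}
\label{upgrade}
\| \tilde{h}_x \|_{L^2}^2 \leq C \| \psi(0) - S_{\omega} \|_{H^1}^2 + C \| \tilde{h} \|_{L^2}^2,
\end{equation}
and the right-hand side is at most $C \eta^2$.
\end{proof}

\section{Optimality of the stability bound}

Here we prove Theorem \ref{theorem-sharp}. If the solution stays very close to the orbit of $S_{\omega}$,
its mean velocity can be computed from a conserved Wronskian. We do this at two values of $\zeta$ and compare the answers.

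In this section all constants are absolute, the number $\mu := (\delta + 1 + \omega)^{1/2}$ is small, and
$$
\zeta = i \varepsilon, \qquad \varepsilon \in \{ \mu, 2 \mu \}.
$$
Then $k = \frac{i}{2} \sin \varepsilon$ and $\Omega$ is real. At $t = 0$ the first column of $D$ is $(n,-iF)$, where
$n := 2 \cos(\Theta - \varepsilon/2)$. By (\ref{F-bounds}), $n$ is comparable on $x \geq 0$ to the decreasing function
$$
m(x) := \mu + (1 + x)^{-1}.
$$
The numbers $n_0 := n(0)$ and $F_0 := F(0)$ are close to $2$.

\begin{lemma}
\label{lemma-half-line}
Let $h \in H^1$ satisfy $\| h \|_{L^2} \leq \nu \sqrt{\mu}$, with $\nu$ sufficiently small. Let $\varphi^{\pm}$ solve
(\ref{spectral}) with $\psi = S_{\omega} + h$, and suppose that $e^{-ikx} \varphi^+ \to (n(+\infty),0)$ as $x \to +\infty$
and $e^{ikx} \varphi^- \to (0,n(+\infty))$ as $x \to -\infty$. Then
$$
\varphi^+(0) = (n_0,-i F_0) + O(\nu), \qquad \varphi^-(0) = (i F_0, n_0) + O(\nu).
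$$
\end{lemma}

\begin{proof}
Since $|\lambda| = 1$, equation (\ref{spectral}) is invariant under the map $(u,v)(x) \mapsto (v,u)(-x)$,
$(\phi_1,\phi_2)(x) \mapsto (\bar{\phi}_2,\bar{\phi}_1)(-x)$, which fixes $S_{\omega}$.
It is therefore enough to treat $\varphi^+$. On $x \geq 0$, write
$$
\varphi^+ = e^{ikx} M w, \qquad M := \begin{bmatrix} n & 0 \\ -i F & 1/n \end{bmatrix},
$$
so that $w \to (1,0)$ as $x \to +\infty$. The first column of $e^{ikx} M$ solves the unperturbed equation, and $\det M = 1$. Hence
$$
w_1' = b_{11} w_1 + b_{12} w_2, \qquad w_2' = b_{21} w_1 + (\sin \varepsilon - b_{11}) w_2.
$$
Here $b_{12} = n^{-2} L_{12}(S_{\omega} + h)$, while $b_{11}$ and $b_{21}$ are the corresponding entries of $M^{-1} V M$
with $V := L(S_{\omega} + h) - L(S_{\omega})$. The diagonal entries of $V$ are $O(F |h| + |h|^2)$, and the others are $O(|h|)$.
Since $F/m \leq C/(1 + \mu x)$, we obtain
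$$
|b_{11}| \leq \frac{C |h|}{1 + \mu x} + C |h|^2, \qquad |b_{12}| \leq C \frac{F + |h|}{m^2}, \qquad
|b_{21}| \leq C m^2 H,
$$
where $H := |h| + |h|^2$. In particular $\| b_{11} \|_{L^1} \leq C \nu$. Since $w_2$ is bounded,
\begin{equation}
\label{w2}
|w_2(x)| \leq C \| w_1 \|_{L^{\infty}} \int_x^{\infty} e^{-\mu (y-x)/2} m(y)^2 H(y) \, dy.
\end{equation}

We insert (\ref{w2}) into $\int_0^{\infty} |b_{12} w_2| \, dx$. Since $m(y) \leq m(x)$, Young's inequality bounds the contribution
of $|h|/m^2$ by $C \nu^2 \| w_1 \|_{L^{\infty}}$. For the contribution of $F/m^2$ we use
\begin{align*}
m(y)^2 \int_0^y \frac{F(x)}{m(x)^2} e^{-\mu (y-x)/2} dx & \leq C m(y) \int_0^y \frac{e^{-\mu (y-x)/2}}{1 + \mu x} dx \\
& \leq \frac{C m(y) \min(y,\mu^{-1})}{1 + \mu y} \leq \frac{C}{1 + \mu y},
\end{align*}
together with $\int_0^{\infty} (1 + \mu y)^{-1} H \, dy \leq C \nu$. The equation for $w_1$ now gives
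$\| w_1 - 1 \|_{L^{\infty}} \leq C \nu \| w_1 \|_{L^{\infty}}$. Thus $w_1 = 1 + O(\nu)$, and $w_2(0) = O(\nu)$ by (\ref{w2}).
\end{proof}

Fix a nonzero function $\chi \geq 0$ in $C_c^{\infty}(-1,1)$, and put
$$
h_* := \left( 0, \frac{1 + 2ix}{1 - 2ix} \chi \right), \qquad J := \int_{\R} \frac{4 \chi}{1 + 4 x^2} dx > 0.
$$
Let $\psi$ be the solution with $\psi(0) = S_{\omega} + \delta h_*$. It equals $e^{i \omega t} S_{\omega}$ for $|x| \geq 1 + |t|$.
Denote the first and second columns of $\Phi_0$ by $\Phi_0^+$ and $\Phi_0^-$. Let $\Phi^{\pm}$ be the solution of (\ref{Lax})
on $\R^2$ that equals $\Phi_0^{\pm}$ for $\pm x \geq 1 + |t|$. This definition also makes sense for $\omega = -1$.
Since $A$ and $B$ are traceless, $W := \det(\Phi^+,\Phi^-)$ does not depend on $(x,t)$.

\begin{lemma}
\label{lemma-W}
We have $|W| \leq C \mu^2$ and $\im W = -\delta (J + o(1))$ as $\mu \to 0$.
\end{lemma}

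\begin{proof}
Set $t = 0$ and $V := L(S_{\omega} + \delta h_*) - L(S_{\omega})$. The function $\det(\Phi^+,\Phi_0^-)$ equals $W$ at $x = -1$
and $\Delta$ at $x = 1$, and its derivative is $\det(V \Phi^+,\Phi_0^-)$. On $[-1,1]$ we have $V = O(\delta)$ and
$\Phi^+ = \Phi_0^+ + O(\delta)$. Therefore
$$
W = \Delta - \int_{-1}^1 \det(V \Phi_0^+,\Phi_0^-) \, dx + O(\delta^2),
$$
where $\Delta = 2 (\cos \varepsilon + \omega)$ is real and $O(\mu^2)$.

Let $\vartheta := \arctan 2x$. As $\mu \to 0$, we have $\Phi_0^+ \to 2 \cos \vartheta \, (1,-i)$,
$\Phi_0^- \to 2 i \cos \vartheta \, (1,-i)$, and $U_{\omega} \to 1 + e^{-2 i \vartheta}$, uniformly on $[-1,1]$. Hence
$$
\det(V \Phi_0^+,\Phi_0^-) = 4 i \cos^2 \vartheta \, (-2 i V_{11} - V_{12} - V_{21}) + o(\delta).
$$
The second component of $h_*$ is $e^{2 i \vartheta} \chi$, so
$$
-2 i V_{11} - V_{12} - V_{21} = \delta \re \left[ (U_{\omega} - 1) e^{2 i \vartheta} \chi \right] + o(\delta)
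= \delta \chi + o(\delta).
$$
Thus $W = \Delta - i \delta J + o(\delta)$. Both claims follow, since $\delta \leq \mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-sharp}]
Put
$$
\eta := \delta + \limsup_{t \to +\infty} d_0(\psi(t),S_{\omega}), \qquad \nu := \eta/\sqrt{\mu}.
$$
It suffices to show that
\begin{equation}
\label{sharp-goal}
\delta \leq C \nu \mu^2.
\end{equation}
Indeed, this says that $\eta \geq c \delta \mu^{-3/2}$, and the term $\delta$ in $\eta$ is negligible for small $\mu$.
Since $\delta \leq \mu^2$, we may assume that $\nu$ is smaller than any given absolute constant.

For all large $t$ there are $\alpha(t)$ and $x_0(t)$ with
$\| e^{-i \alpha} \psi(\cdot + x_0,t) - S_{\omega} \|_{L^2} \leq \eta$. By (\ref{upgrade}), the same difference is $O(\eta)$
in $H^1$, and hence in $L^{\infty}$. Define $X(t)$ by
$$
\int_{-\infty}^{X(t)} |\psi(x,t)|^2 dx = \frac{1}{2} Q(\psi).
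$$
The density $|\psi|^2$ is bounded below on $[x_0 - 1,x_0 + 1]$, so $X$ is unique and $X - x_0 = O(\eta)$. Consequently,
$$
h := e^{-i \alpha} \psi(\cdot + X,t) - S_{\omega} = O(\eta) \quad \mbox{in } L^2 \cap L^{\infty}.
$$
By the implicit function theorem and the identity $\partial_t |\psi|^2 + \partial_x (|u|^2 - |v|^2) = 0$, the function $X$ is $C^1$ and
$$
X' = \frac{|u|^2 - |v|^2}{|u|^2 + |v|^2} \Big|_{x = X} = O(\eta).
$$
No regularity of $\alpha(t)$ will be needed.

Lemma \ref{lemma-half-line} applies to the functions
\begin{align*}
\varphi^+ & = e^{-i (k X + \Omega t)} \, {\rm diag}(1,e^{-i \alpha}) \, \Phi^+(\cdot + X,t), \\
\varphi^- & = e^{i (k X + \Omega t)} \, {\rm diag}(e^{i \alpha},1) \, \Phi^-(\cdot + X,t).
\end{align*}
It shows that, on the curve $x = X(t)$,
\begin{equation}
\label{on-curve}
\Phi_1^+ = e^{i (k X + \Omega t)} (n_0 + O(\nu)), \qquad
\Phi_1^- = e^{-i (k X + \Omega t) - i \alpha} (i F_0 + O(\nu)).
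\end{equation}
Along this curve $\frac{d}{dt} \Phi^{\pm} = \Gamma \Phi^{\pm}$, where $\Gamma := \frac{1}{2} (1 + X') A + \frac{1}{2} (1 - X') B$.
Since $\lambda + \lambda^{-1} = n_0$, we have $\Gamma_{12} = e^{-i \alpha} (\frac{1}{2} n_0 F_0 + O(\eta))$. Hence
$$
\frac{d}{dt} \log \left| \frac{\Phi_1^+}{\Phi_1^-} \right| = -\re \frac{\Gamma_{12} W}{\Phi_1^+ \Phi_1^-}
= -\frac{1}{2} \im W + O(\nu \mu^2).
$$
On the other hand, (\ref{on-curve}) gives $\log |\Phi_1^+/\Phi_1^-| = -X \sin \varepsilon + O(1)$.
We integrate in time, divide by $t \sin \varepsilon$, and use Lemma \ref{lemma-W} to obtain
$$
\limsup_{t \to +\infty} \frac{X(t)}{t} = \frac{\im W}{2 \sin \varepsilon} + O(\nu \mu)
= -\frac{\delta (J + o(1))}{2 \varepsilon} + O(\nu \mu).
$$
The left-hand side is the same for $\varepsilon = \mu$ and $\varepsilon = 2 \mu$.
Subtraction gives $\delta/\mu \leq C \nu \mu$, which is (\ref{sharp-goal}).
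\end{proof}

\section{Constrained minimizers in the entire gap}

It remains to prove Theorem \ref{theorem-minimum}. In this section $L^2(\R,\C)$ carries the real inner product
$\langle g, h \rangle = \re \int \bar{g} h \, dx$, and a prime on $U$ denotes the derivative in $x$.
As recalled in Theorem C, the Hessian of $\Lambda_{\omega}$ splits into two blocks $L_{\pm}$, and $L_-$ was treated in \cite{PS}
for all $\omega \in (-1,1)$. The operator $-L_+$ is the linearization at $U_{\omega}$ of
\begin{equation}
\label{second-order}
\mathcal{G}(U) := U'' + 3 i |U|^2 U' - \tfrac{3}{2} |U|^4 U + \tfrac{3}{2} |U|^2 \bar{U} + \tfrac{1}{2} U^3 - (1-\omega^2) U.
\end{equation}
We determine its kernel and then argue by continuity in $\omega$.

\begin{lemma}
\label{lemma-kernel}
If $0 < |\omega| < 1$, then the kernel of $L_+$ is $\R U_{\omega}'$.
\end{lemma}

\begin{proof}
For an arbitrary function $U$, put $n := |U|^2$ and
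$$
N := (\omega + n) U - \bar{U}, \qquad E := i U' - N, \qquad I := \omega n + \tfrac{1}{2} n^2 - \re U^2.
$$
Substitution of $U' = -i (E + N)$ gives the identities
$$
\mathcal{G}(U) = -i E' + (n - \omega) E + (U^2 - 1) \bar{E} + I U, \qquad I' = 2 \im (\bar{N} E).
$$
Now let $U = U_{\omega}$ and $\xi := 2 \Theta$. By (\ref{F-Theta}), we have $E = I = 0$ and
$$
n = 2 (\cos \xi - \omega), \qquad \xi' = n, \qquad n' = -2 n \sin \xi, \qquad
N = i U' = \left( \tfrac{1}{2} n - i \sin \xi \right) U.
$$

Let $h \in H^2$ solve $L_+ h = 0$, and let $e$ and $j$ be the variations of $E$ and $I$ in the direction $h$.
The function $j$ is real, both $e$ and $j$ vanish at $\pm \infty$, and
$$
i e' = (n - \omega) e + (U^2 - 1) \bar{e} + j U, \qquad j' = 2 \im(\bar{N} e).
$$
In terms of $\bar{U} e = y_1 + i y_2$, with $y_1$ and $y_2$ real, this system reads
$$
y_1' = -2 y_1 \sin \xi, \qquad y_2' = (2 \omega - n) y_1 - n j, \qquad j' = n y_2 + 2 y_1 \sin \xi.
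$$
The first equation gives $y_1 = \kappa n$ with a constant $\kappa$. With $\xi \in (-\gamma,\gamma)$ as the independent variable,
the other two give
$$
j_{\xi} = y_2 + 2 \kappa \sin \xi, \qquad j_{\xi \xi} + j = 4 \omega \kappa.
$$
Thus $j = 4 \omega \kappa + c_1 \cos \xi + c_2 \sin \xi$, with boundary values $j(\pm \gamma) = 0$ and
$j_{\xi}(\pm \gamma) = \pm 2 \kappa \sin \gamma$. These yield in turn $c_2 = 0$, $c_1 = -2 \kappa$, and $2 \omega \kappa = 0$.
Since $\omega \neq 0$, we conclude that $\kappa = 0$, $j = 0$, and $e = 0$.

Finally, $j = 2 \re(\bar{N} h) = 2 \im(\bar{U}' h)$, and $U'$ vanishes nowhere. Hence $h = b U'$ with a real function $b$.
Then $e = i b' U'$, so $b$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-minimum}]
Define
$$
\ell(\omega) := \inf \left\{ \langle L_+ h, h \rangle : \; h \in H^1, \;\; \| h \|_{L^2} = 1, \;\;
\langle h, U_{\omega} \rangle = \langle h, U_{\omega}' \rangle = 0 \right\}.
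$$
The coefficients of $L_+$ are continuous in $\omega$ in $L^{\infty}$, and the two constraint vectors are continuous in $H^1$.
Hence $\ell$ is continuous on $(-1,1)$. By Theorem C, it is positive near $\omega = 0$.

Suppose that $\ell(\omega) = 0$ for some $\omega \neq 0$. Zero lies below the essential spectrum, so the infimum is attained
at some $h$, and $L_+ h = c_1 U_{\omega} + c_2 U_{\omega}'$. Pairing with $U_{\omega}'$ gives $c_2 = 0$.
Differentiation of $\mathcal{G}(U_{\omega}) = 0$ in $\omega$ gives $L_+ \partial_{\omega} U_{\omega} = 2 \omega U_{\omega}$.
By Lemma \ref{lemma-kernel},
$$
h = \frac{c_1}{2 \omega} \partial_{\omega} U_{\omega} + c_3 U_{\omega}'.
$$
Since $\| U_{\omega} \|_{L^2}^2 = 2 \arccos \omega$, we have $\langle \partial_{\omega} U_{\omega}, U_{\omega} \rangle \neq 0$.
The constraints then force $c_1 = c_3 = 0$, which contradicts $\| h \|_{L^2} = 1$. Therefore $\ell > 0$ on $(-1,1)$.

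Write a general perturbation as $(h_+,\bar{h}_+) + (h_-,-\bar{h}_-)$. The orthogonality conditions of the theorem say that
$h_+ \perp U_{\omega}, U_{\omega}'$ and $h_- \perp i U_{\omega}, i U_{\omega}'$. Positivity of $\ell$ and the statement on $L_-$
in Theorem C give coercivity of the Hessian in $L^2$. Coercivity in $H^1$ follows, because
$\langle L_{\pm} h, h \rangle \geq \frac{1}{2} \| h' \|_{L^2}^2 - C \| h \|_{L^2}^2$.
\end{proof}

\appendix
\section{Computations with the Lax system}

\begin{proof}[Proof of Proposition \ref{prop-ODE}]
We have $\lambda = i \rho e^{-i \gamma/2}$. Put $a_j := |\phi_j|^2$ and $Y := 2 i \sin \gamma \, \bar{\phi}_1 \phi_2$,
so that $f = Y/|Z|$. The formula for $|f|^2$ follows from $\re Z^2 - |Z|^2 \cos \gamma = 2 a_1 a_2 \sin^2 \gamma$.

Let a dot denote the derivative of a function of $\phi$ in the direction $A \phi$. Then
$$
\dot{a}_1 = -\rho^2 a_1 \sin \gamma + 2 \re(\lambda \bar{v} \bar{\phi}_1 \phi_2), \qquad
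\dot{a}_2 = \rho^2 a_2 \sin \gamma + 2 \re(\bar{\lambda} \bar{v} \bar{\phi}_1 \phi_2),
$$
$$
\dot{Y} = i (\rho^2 \cos \gamma - |v|^2) Y + 2 i v (\lambda a_1 + \bar{\lambda} a_2) \sin \gamma.
$$
The identity $(e^{i \gamma/2} a_1 - e^{-i \gamma/2} a_2) \sin \gamma = i (\bar{Z} - Z \cos \gamma)$ and its conjugate turn these into
$$
\dot{Z} = i \rho^2 (Z \cos \gamma - \bar{Z}) + i \rho v \bar{Y}, \qquad
\dot{Y} = i (\rho^2 \cos \gamma - |v|^2) Y + 2 i \rho v (Z - \bar{Z} \cos \gamma).
$$
Let $\hat{v} := \rho f e^{i \theta} = v - q$. Then $\dot{Z}/Z = i \rho^2 (\cos \gamma - e^{-2 i \theta}) + i v \bar{\hat{v}}$.
The imaginary part of this equation is
\begin{equation}
\label{dot-theta}
\dot{\theta} = -\tfrac{1}{2} |\hat{v}|^2 + \re(v \bar{\hat{v}}) = \tfrac{1}{2} (|v|^2 - |q|^2).
\end{equation}
Next we use $\dot{f} = \dot{Y}/|Z| - f \re(\dot{Z}/Z)$ and $2 i (e^{2 i \theta} - \cos \gamma) = i |f|^2 - 2 \sin 2 \theta$ to get
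\begin{align}
\nonumber
\dot{f} & = i f \left[ \rho^2 \cos \gamma - |v|^2 + \re(v \bar{\hat{v}}) \right] + (\rho^2 f - 2 \rho e^{-i \theta} v) \sin 2 \theta \\
\label{dot-f}
& = i f \left[ \rho^2 \cos \gamma - \re(\bar{v} q) \right] - (\rho^2 f + 2 \rho e^{-i \theta} q) \sin 2 \theta.
\end{align}

The matrix $B$ is obtained from $A$ by the substitution $(v,\rho,\gamma) \mapsto (u,-\rho^{-1},-\gamma)$.
This substitution sends $(\theta,f,q)$ to $(-\theta,-f,p)$. The derivatives of $\theta$ and $f$ in the direction $B \phi$ are therefore
$$
-\tfrac{1}{2} (|u|^2 - |p|^2) \quad \mbox{and} \quad
i f \left[ \rho^{-2} \cos \gamma - \re(\bar{u} p) \right] + (\rho^{-2} f + 2 \rho^{-1} e^{i \theta} p) \sin 2 \theta.
$$
Since $\phi_x = \frac{1}{2} (A - B) \phi$, we subtract these from (\ref{dot-theta}) and (\ref{dot-f}) and divide by two.
The result is (\ref{theta-eq}) and (\ref{f-eq}).
\end{proof}

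\begin{proof}[Proof of Proposition \ref{prop-D}]
Put $f := F e^{i \omega t}$, so that $v = f e^{i \Theta}$. The first column of $D$ has the entries
$d_1 = \lambda e^{-i \Theta} + \lambda^{-1} e^{i \Theta}$ and $d_2 = -i f$. By (\ref{F-Theta}),
\begin{align*}
(\partial_t + \partial_x) d_1 & = \tfrac{i}{2} F^2 (\lambda^{-1} e^{i \Theta} - \lambda e^{-i \Theta})
= \tfrac{i}{2} |v|^2 d_1 + \lambda \bar{v} d_2, \\
(\partial_t + \partial_x) d_2 & = (\omega + i \sin 2 \Theta) f
= \lambda v d_1 - i \left( \tfrac{1}{2} |v|^2 + \lambda^2 \right) d_2.
\end{align*}
Since $k + \Omega = \lambda^2/2$, this is the first equation in (\ref{Lax}) for the first column of $\Phi_0$.
The second equation follows by the substitution $(\lambda,\Theta,v,\partial_x) \mapsto (\lambda^{-1},-\Theta,u,-\partial_x)$.
If $(\phi_1,\phi_2)$ solves (\ref{Lax}) at $\bar{\lambda}$, then $(\bar{\phi}_2,\bar{\phi}_1)$ solves it at $\lambda$,
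and this gives the second column. Finally,
$\det D = \lambda^2 + \lambda^{-2} + 2 \cos 2 \Theta - F^2 = \Delta(\zeta)$.
\end{proof}

\section{Auxiliary results}

\noindent {\bf Theorem A} \cite{Candy}{\bf .}
{\em Let $s \in \{0,1,2\}$. For initial data in $H^s(\R,\C^2)$, the system (\ref{MTM}) has a global solution
$\psi \in C(\R,H^s)$, which conserves $Q$. On bounded time intervals the solution depends continuously on the data in $H^s$.}

\begin{remark}
For $s = 2$ the solution is $C^1$ and is bounded on bounded time intervals. The difference $w$ of two such solutions satisfies
$|\partial_t |w|^2 + \partial_x (|w_1|^2 - |w_2|^2)| \leq C |w|^2$ there. Integration over light cones shows that the support of $w$
spreads with speed at most one.
\end{remark}

\noindent {\bf Theorem B.}
{\em Let $\im k \geq 0$ and $P \in L^1(\R,\C^{2 \times 2})$. The system $\phi_x = (i k \sigma_3 + P) \phi$ has unique
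solutions $\phi^{\pm}$ such that $e^{-ikx} \phi^+ \to (1,0)$ as $x \to +\infty$ and $e^{ikx} \phi^- \to (0,1)$ as $x \to -\infty$.
The values $\phi^{\pm}(0)$ are continuous in $(k,P)$, and they are analytic in $(k,P)$ for $\im k > 0$.}

\medskip
This is the classical construction of Jost solutions. The function $w = e^{-ikx} \phi^+$ is the sum of the Neumann series
for the Volterra equation
$$
w(x) = (1,0) - \int_x^{\infty} {\rm diag}(1,e^{2ik(y-x)}) P(y) w(y) \, dy,
$$
whose $j$-th term is bounded by $\| P \|_{L^1}^j/j!$. The solution $\phi^-$ is constructed in the same way.

\medskip
\noindent {\bf Theorem C} \cite[Sections 2 and 3]{PS}{\bf .}
{\em The functional $R$ is conserved by $H^1$ solutions of (\ref{MTM}). For $\omega \in (-1,1)$, the soliton $S_{\omega}$
is a critical point of $\Lambda_{\omega}$. The second variation in the direction $(h_+,\bar{h}_+) + (h_-,-\bar{h}_-)$ is a positive
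multiple of $\langle L_+ h_+, h_+ \rangle + \langle L_- h_-, h_- \rangle$. Here $L_{\pm}$ are real-linear self-adjoint operators
with principal part $-\partial_x^2$, bounded coefficients, and essential spectrum $[1-\omega^2,\infty)$, and $-L_+$ is the
linearization of (\ref{second-order}) at $U_{\omega}$. Moreover:
\begin{itemize}
\item[(i)] for every $\omega \in (-1,1)$, the form of $L_-$ is coercive in $L^2$ on the real orthogonal complement of
$i U_{\omega}$ and $i U_{\omega}'$;
\item[(ii)] there is $\omega_0 > 0$ such that, for $|\omega| < \omega_0$, the form of $L_+$ is coercive in $L^2$ on the real
orthogonal complement of $U_{\omega}$ and $U_{\omega}'$.
\end{itemize}}

\end{document}
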